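\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{AsmZ}{Assumption Z}
\newtheorem*{AsmQ}{Assumption Q}
\newtheorem*{AsmC}{Assumption C}
\newtheorem*{AsmK}{Assumption K}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\var}{var}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{A Short Proof of the Cube Root Limit\\ in Threshold Regression with a Kink}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits least squares estimation of a threshold regression that has a kink but is fitted without the continuity restriction. Hidalgo, Lee and Seo (2019) showed that the slope estimator is then root-$n$ consistent and asymptotically normal, that the threshold estimator has a nonstandard limit at the cube root rate, and that the two limits are independent. We give a short proof of this theorem, for dependent data and under a subset of the original conditions. Slopes and threshold interact only through the observations between the true and the fitted threshold, so the Cauchy--Schwarz inequality separates them before any rate is known. One expansion of the criterion then yields both rates and the joint limit. It requires one maximal inequality, which we prove. The limit of the quasi-likelihood ratio statistic and the consistency of its kernel scale estimator under a kink follow as by-products.
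\end{abstract}

\section{\textbf{INTRODUCTION}}

This paper gives a short proof of the limit theorem that underlies robust inference in threshold regression. The behaviour of least squares in these models depends on whether the regression function is continuous at the threshold, and on whether the practitioner makes use of this. With a jump, the threshold estimator converges at rate $n$, see Chan (1993), or more slowly if the jump shrinks, see Hansen (2000). With a kink that is imposed in estimation, all estimators are root-$n$ consistent and asymptotically normal, see Feder (1975), Chan and Tsay (1998) and Hansen (2017).

The remaining case, a kink that is not imposed, is the subject of Theorem 1 of Hidalgo, Lee and Seo (2019), henceforth HLS. The threshold estimator then converges at rate $n^{1/3}$, while the slope estimator behaves as if the threshold were known. Hidalgo, Lee, Lee and Seo (2023) extend the result to shrinking kinks and give a matching minimax bound, and Yu (2019) studies continuous and discontinuous fits under misspecification. The general cube root theory of Kim and Pollard (1990) and Seo and Otsu (2018) does not apply directly. It assumes a nondegenerate quadratic population criterion, whereas here the criterion is quadratic in the slopes and cubic in the threshold.

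The main effort in HLS goes into the rates. They divide the criterion into six terms, compare one of the resulting quadratic forms with a block diagonal one, and peel the parameter space into shells indexed by both slopes and threshold. This rests on four maximal inequalities, which adapt several lemmas of Hansen (2000) and use a fluctuation theorem of Billingsley (1968). Once the rates are known, the criterion is expanded again to find the limit.

We reverse the order, and separate slopes from threshold first. The only term that obstructs this is a sum over the observations between the true and the fitted threshold. By consistency alone these form a vanishing fraction of the sample, so the Cauchy--Schwarz inequality makes the term negligible \emph{relative to the two sums of squares that stand beside it}. The resulting expansion holds for all slopes and on any shrinking neighbourhood of the threshold. Both rates can be read from it, with no peeling in the slopes, and the same expansion gives the limit. The four maximal inequalities are replaced by one, which has no restriction on the length of the interval and is proved by bisection.

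Several ingredients are borrowed. The two local processes, and the final passage through the martingale central limit theorem and the argmin theorem, are those of HLS, who follow Hansen (2000). Bounding the noise by a lower power than the drift is the device of Kim and Pollard (1990, Lemma 4.1), and Radchenko (2008) obtains mixed rates from polynomial inequalities like ours. The bisection is that of Rademacher and Menshov, see Serfling (1970), combined with the usual monotonicity argument for empirical processes in Billingsley (1968). Our contribution is the arrangement that makes these tools sufficient. No lemma of HLS or of Hansen (2000) is used.

Section \ref{sec:model} sets out the model, the assumptions and the estimator. Section \ref{sec:main} states the theorem and its consequences for inference on the threshold, and Section \ref{sec:conc} concludes. Appendix \ref{app:A} contains the proofs. Appendix \ref{app:B} states the general results that we quote and proves two lemmas.

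\section{\textbf{MODEL AND ESTIMATORS}\label{sec:model}}

The data are generated by
\begin{equation}
y_t=\beta_0'x_t+\delta_0'x_t\one\{q_t>\gamma_0\}+\varepsilon_t=\alpha_0'x_t(\gamma_0)+\varepsilon_t ,
\end{equation}
where $x_t=(1,x_{t2}',q_t)'\in\mathbb{R}^k$, $x_t(\gamma)=(x_t',x_t'\one\{q_t>\gamma\})'$ and $\alpha=(\beta',\delta')'$. We partition $\delta=(\delta_1,\delta_2',\delta_3)'$ in the same way as $x_t$. The parameter $\theta=(\alpha',\gamma)'$ ranges over a compact set $\Theta=\Lambda\times\Gamma$ with $\theta_0$ in its interior.

The variable $q_t$ has a density $f$. Write $\sigma^2(\gamma)=E(\varepsilon_t^2\mid q_t=\gamma)$, $\sigma^2=E\varepsilon_t^2$, and
\[
M=E\,x_t(\gamma_0)x_t(\gamma_0)',\qquad \Omega=E\,x_t(\gamma_0)x_t(\gamma_0)'\varepsilon_t^2 .
\]
Let $\mathcal{F}_{t-1}$ be generated by $\{x_s,\varepsilon_{s-1}:s\le t\}$. Let $\rho_m$ be the maximal correlation between functions of $\{x_s,\varepsilon_s:s\le0\}$ and functions of $\{x_s,\varepsilon_s:s\ge m\}$.

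\begin{AsmZ}
The sequence $\{x_t,\varepsilon_t\}$ is strictly stationary and ergodic, with $\sum_m\rho_m^{1/2}<\infty$ and $E(\varepsilon_t\mid\mathcal{F}_{t-1})=0$. Also $E\|x_t\|^2<\infty$, $E\|x_t\varepsilon_t\|^4<\infty$ and $M>0$.
\end{AsmZ}

\begin{AsmQ}
Both $f(\cdot)$ and $\sigma^2(\cdot)$ are continuous at $\gamma_0$, $f(\gamma_0)>0$, and $E(\varepsilon_t^4\mid q_t=\gamma)$ is bounded near $\gamma_0$.
\end{AsmQ}

Since $x_t$ contains a constant, these conditions follow from the assumptions of the same names in HLS.\footnote{We have made explicit two conventions that are implicit there: $\theta_0$ is interior, and $x_t$ is $\mathcal{F}_{t-1}$-measurable.} We do not need their moment of order $4+\eta$, their conditions on the conditional moments of $x_t$, or any rank condition other than $M>0$. The case $\sigma^2(\gamma_0)=0$ is allowed.

Throughout, $N=[\gamma_0-\eta,\gamma_0+\eta]$ is a fixed interval in the interior of $\Gamma$ on which $f$ lies between two positive constants and $E(\varepsilon_t^4\mid q_t=\gamma)$ is bounded.

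\subsection{Estimators}

The least squares estimator $\widehat\theta=(\widehat\alpha',\widehat\gamma)'$ minimizes
\[
\mathbb{S}_n(\theta)=\frac1n\sum_{t=1}^n\big(y_t-\alpha'x_t(\gamma)\big)^2
\]
over $\Theta$, with ties broken in any measurable way. We use only that $\widehat\theta\in\Theta$ and that, with probability tending to one,
\begin{equation}
\mathbb{S}_n(\widehat\theta)\le\mathbb{S}_n(\theta)\quad\text{for all }\theta\in\Lambda\times N. \label{min}
\end{equation}
This also covers the grid search over $\Gamma\cap\{q_1,\dots,q_n\}$. Indeed, for $\eta$ small and with probability tending to one, every $\gamma\in N$ splits the sample in the same way as some grid point, namely the largest $q_t\le\gamma$.

\section{\textbf{LIMIT THEORY UNDER A KINK}\label{sec:main}}

A kink is described by the following restriction, which the estimator ignores.

\begin{AsmC}
$\delta_{10}+\delta_{30}\gamma_0=0$, $\delta_{20}=0$ and $\delta_{30}\neq0$.
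\end{AsmC}

We begin with the rates, which are Proposition 1 of HLS.

\begin{proposition}\label{P:rate}
Under Assumptions C, Z and Q, $\widehat\alpha-\alpha_0=O_p(n^{-1/2})$ and $\widehat\gamma-\gamma_0=O_p(n^{-1/3})$.
\end{proposition}

Let $W$ be a standard two-sided Brownian motion with $W(0)=0$, let $U\sim\mathcal{N}(0,\Omega)$ be independent of $W$, and put
\[
L(g)=2\delta_{30}\sqrt{\frac{\sigma^2(\gamma_0)f(\gamma_0)}{3}}\;W(g^3)+\frac{\delta_{30}^2}{3}f(\gamma_0)|g|^3 .
\]

\begin{theorem}\label{T:main}
Under Assumptions C, Z and Q, $L$ has almost surely a unique minimizer, and
\[
\Big(n^{1/2}(\widehat\alpha-\alpha_0),\ n^{1/3}(\widehat\gamma-\gamma_0)\Big)\overset{d}{\longrightarrow}\Big(M^{-1}U,\ \argmin_{g\in\mathbb{R}}L(g)\Big).
\]
In particular, the first limit is $\mathcal{N}(0,M^{-1}\Omega M^{-1})$ and the two limits are independent.
\end{theorem}

This is Theorem 1 of HLS. Their display has ``argmax'', which is a misprint: $L$ is unbounded above, and their proof works with the minimizer.

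\begin{remark}
Both results come from one formula. In the coordinates $h=n^{1/2}(\alpha-\alpha_0)$ and $g=n^{1/3}(\gamma-\gamma_0)$, Appendix \ref{app:A} shows that for $\gamma$ near $\gamma_0$,
\[
n\{\mathbb{S}_n(\theta)-\mathbb{S}_n(\theta_0)\}=\big[h'Mh-2h'U_n\big]+\big[\delta_{30}^2A_n(g)+2\delta_{30}B_n(g)\big]+o_p(1)\big(1+\|h\|^2+A_n(g)\big).
\]
Here $U_n=O_p(1)$, the drift $A_n(g)$ grows like $|g|^3$, and the noise $B_n(g)$ is $O_p(1)(1+g^2)$. The expression can be nonpositive only for bounded $h$ and $g$, which gives the rates. On bounded sets the remainder vanishes and each bracket is minimized on its own, which gives the limit.
\end{remark}

\subsection{Inference on Threshold $\gamma$}

The results of this subsection are not needed for Theorem \ref{T:main}. They show that the robust confidence set of HLS is also quickly justified under a kink. Let $\widehat{\mathbb{S}}_n(\gamma)=\min_{\alpha\in\Lambda}\mathbb{S}_n(\alpha,\gamma)$ and
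\[
QLR_n(\gamma)=n\{\widehat{\mathbb{S}}_n(\gamma)-\mathbb{S}_n(\widehat\theta)\}/\mathbb{S}_n(\widehat\theta).
\]

\begin{proposition}\label{P:qlr}
Under Assumptions C, Z and Q, if $\sigma^2>0$, then
\[
QLR_n(\gamma_0)\overset{d}{\longrightarrow}\zeta\max_{g\in\mathbb{R}}\big(2W(g)-|g|\big),\qquad \zeta=\sigma^2(\gamma_0)/\sigma^2 .
\]
\end{proposition}

With residuals $\widehat\varepsilon_t$, a kernel $K$ and a bandwidth $a$, HLS estimate the scale by
\[
\widehat\xi=\frac{\sum_t(\widehat\delta'x_t)^2\,\widehat\varepsilon_t^{\,2}\,K\big((q_t-\widehat\gamma)/a\big)}{\mathbb{S}_n(\widehat\theta)\sum_t(\widehat\delta'x_t)^2K\big((q_t-\widehat\gamma)/a\big)} .
\]

\begin{AsmK}
The kernel is continuous, $z^4K(z)\to0$ as $|z|\to\infty$, and $\kappa_2=\int z^2K(z)\,dz\ne0$. The bandwidth satisfies $a\to0$ and $na^3\to\infty$. Moreover, $E\|x_t\|^4<\infty$ and $E(\|x_t\|^4\mid q_t=\gamma)$ is bounded on $N$.
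\end{AsmK}

The moment conditions are among those of HLS. The tail condition takes the place of their conditions on the derivatives and the Fourier transform of $K$, and it admits the Gaussian and Epanechnikov kernels.

\begin{proposition}\label{P:xi}
Under Assumptions C, Z, Q and K, if $\sigma^2>0$, then $\widehat\xi\overset{p}{\to}\zeta$.
\end{proposition}

The maximum in Proposition \ref{P:qlr} is the larger of two independent exponential variables with mean 2, so its distribution function is $F(z)=(1-e^{-z/2})^2$. Hence, if $\sigma^2(\gamma_0)>0$, the set $\{\gamma:\widehat\xi^{-1}QLR_n(\gamma)\le F^{-1}(s)\}$ covers $\gamma_0$ with probability tending to $s$. This is the kink case of Theorem 2 of HLS. For the jump case they appeal to Hansen (2000). We do not reprove that case, nor their bootstrap results.

\section{\textbf{CONCLUSION}\label{sec:conc}}

This paper has derived the joint limit of the unconstrained least squares estimator under a kink from one expansion and one maximal inequality. Because slopes and threshold separate as soon as the threshold estimator is consistent, the rates require no joint analysis, and the only process that has to be studied on the cube root scale has a scalar index. It would be useful to know whether the bootstrap theory of HLS can be shortened in the same way.

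\appendix

\section{\textbf{PROOFS OF MAIN THEOREMS}\label{app:A}}

Sums over $t$ run from $1$ to $n$, and $c,C$ denote positive constants that may change from line to line. Write $d=\delta_{30}$, $f_0=f(\gamma_0)$, $\sigma_0^2=\sigma^2(\gamma_0)$, $u_t=q_t-\gamma_0$ and
\[
r_t(\gamma)=u_t\big(\one\{q_t\le\gamma\}-\one\{q_t\le\gamma_0\}\big).
\]
Thus $r_t(\gamma)$ equals $|u_t|$ when $q_t$ lies between $\gamma_0$ and $\gamma$, and zero otherwise, whichever side of $\gamma_0$ the point $\gamma$ is on. Assumption C says that $\delta_0'x_t=du_t$, so that
\begin{equation}
y_t-\alpha'x_t(\gamma)=\varepsilon_t+d\,r_t(\gamma)-(\alpha-\alpha_0)'x_t(\gamma). \label{res}
\end{equation}
Put $\gamma_g=\gamma_0+gn^{-1/3}$ and $N_n=\{g:\gamma_g\in N\}$, and define
\[
A_n(g)=\sum_tr_t(\gamma_g)^2,\qquad B_n(g)=\sum_t\varepsilon_tr_t(\gamma_g),\qquad U_n(\gamma)=n^{-1/2}\sum_tx_t(\gamma)\varepsilon_t .
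\]
Let $U_n=U_n(\gamma_0)$, which is $O_p(1)$ because $EU_nU_n'=\Omega$. A change of variables gives $EA_n(g)=|\int_0^gv^2f(\gamma_v)\,dv|$. Hence
\begin{equation}
EA_n(g)\ge c|g|^3\ \text{ on }N_n,\qquad EA_n(g)\to f_0|g|^3/3\ \text{ uniformly on compact sets.} \label{drift}
\end{equation}
The labels R1--R4 and Lemma \ref{L:loc} refer to Appendix \ref{app:B}.

\subsection{\textbf{Proof of Proposition \ref{P:rate}}}

\textbf{Consistency.} Let $\Delta_t(\theta)=\alpha'x_t(\gamma)-\alpha_0'x_t(\gamma_0)$. The difference $\mathbb{S}_n(\theta)-\mathbb{S}_n(\theta_0)$ is a quadratic polynomial in $\alpha$. Its coefficients are averages of the form $n^{-1}\sum_tw_t$ or $n^{-1}\sum_tw_t\one\{q_t>\gamma\}$ with $E|w_t|<\infty$. These converge uniformly in $\gamma$, by the ergodic theorem and the Glivenko--Cantelli monotonicity argument applied to $w_t^+$ and $w_t^-$. So the difference converges uniformly on $\Theta$ to $E\Delta_t(\theta)^2$, which is continuous because $q_t$ has a density.

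Suppose that $\Delta_t(\theta)=0$ almost surely. Since $M>0$, the second moment matrix of $x_t$ is positive definite on each of $\{q_t\le\gamma_0\}$ and $\{q_t>\gamma_0\}$. If $\gamma>\gamma_0$, the first of these events gives $\beta=\beta_0$. If $\gamma<\gamma_0$, the second gives $\beta+\delta=\beta_0+\delta_0$. In either case $|\Delta_t(\theta)|=|du_t|\neq0$ whenever $q_t$ is strictly between $\gamma_0$ and $\gamma$, which has positive probability. Hence $\gamma=\gamma_0$, and then $M>0$ gives $\alpha=\alpha_0$. By \eqref{min} and compactness, $\widehat\theta\overset{p}{\to}\theta_0$.

We can therefore choose $\eta_n\to0$ with $n^{1/3}\eta_n\to\infty$ and $\Pr\{|\widehat\gamma-\gamma_0|\le\eta_n\}\to1$.

\medskip\noindent\textbf{Separation.} Let $\alpha=\alpha_0+n^{-1/2}h$, $\gamma=\gamma_g$ and $\mathbb{G}_n(h,g)=n\{\mathbb{S}_n(\theta)-\mathbb{S}_n(\theta_0)\}$. Squaring \eqref{res} gives
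\[
\mathbb{G}_n(h,g)=h'M_n(\gamma)h-2h'U_n(\gamma)+d^2A_n(g)+2dB_n(g)-2d\,h'R_n(\gamma),
\]
where $M_n(\gamma)=n^{-1}\sum_tx_t(\gamma)x_t(\gamma)'$ and $R_n(\gamma)=n^{-1/2}\sum_tx_t(\gamma)r_t(\gamma)$. Put
\[
\tau_n=n^{-1}\sum_t\|x_t\|^2\one\{|u_t|\le\eta_n\},
\]
so that $E\tau_n\to0$. If $|\gamma-\gamma_0|\le\eta_n$, then both $x_t(\gamma)-x_t(\gamma_0)$ and $r_t(\gamma)$ vanish unless $|u_t|\le\eta_n$. Therefore
\[
\|M_n(\gamma)-M_n(\gamma_0)\|\le4\tau_n,\qquad \|R_n(\gamma)\|^2\le2\tau_nA_n(g),
\]
the latter by the Cauchy--Schwarz inequality. In particular, $2|h'R_n(\gamma)|\le(2\tau_n)^{1/2}(\|h\|^2+A_n(g))$. Also $M_n(\gamma_0)\overset{p}{\to}M$, and $U_n(\gamma)=U_n+o_p(1)$ uniformly by Lemma \ref{L:loc}(c). We conclude that
\begin{equation}
\mathbb{G}_n(h,g)=h'Mh-2h'U_n+d^2A_n(g)+2dB_n(g)+o_p(1)\big(1+\|h\|^2+A_n(g)\big), \label{key}
\end{equation}
where the $o_p(1)$ is uniform over all $h\in\mathbb{R}^{2k}$ and $|g|\le n^{1/3}\eta_n$.

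\medskip\noindent\textbf{Convergence Rate.} Let $(\widehat h,\widehat g)$ correspond to $\widehat\theta$. With probability tending to one, \eqref{key} applies at this point and $\mathbb{G}_n(\widehat h,\widehat g)\le0$. Absorbing the remainder into the two positive terms, we get
\[
\tfrac12\widehat h'M\widehat h+\tfrac12d^2A_n(\widehat g)\le1+2\|U_n\|\,\|\widehat h\|+2|d|\,|B_n(\widehat g)| .
\]
By Lemma \ref{L:loc}(a) and \eqref{drift}, it follows that
\[
\|\widehat h\|^2+|\widehat g|^3\le O_p(1)\big(1+\|\widehat h\|+\widehat g^{\,2}\big).
\]
Each variable has a higher power on the left than on the right, so both are $O_p(1)$.\hfill$\blacksquare$

\subsection{\textbf{Proof of Theorem \ref{T:main}}}

Let $B(g)=(\sigma_0^2f_0/3)^{1/2}W(g^3)$. We first show that the finite dimensional distributions of $(U_n,B_n)$ converge to those of $(U,B)$. For a vector $b_0$ and scalars $b_i,g_i$, $i=1,\dots,m$, write
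\[
b_0'U_n+\sum_ib_iB_n(g_i)=\sum_te_{nt},\qquad e_{nt}=\varepsilon_t\Big(n^{-1/2}b_0'x_t(\gamma_0)+\sum_ib_ir_t(\gamma_{g_i})\Big).
\]
The $e_{nt}$ are martingale differences, and $nEe_{nt}^4=O(n^{-1}+n^{-2/3})$. The change of variables used for \eqref{drift} gives
\[
nE\,\varepsilon_t^2r_t(\gamma_g)r_t(\gamma_{g'})\to\tfrac13\sigma_0^2f_0\min(|g|,|g'|)^3\one\{gg'>0\}=EB(g)B(g').
\]
The covariance between $U_n$ and $B_n(g)$ tends to zero, since by the Cauchy--Schwarz inequality
\[
\big(n^{1/2}E\,\varepsilon_t^2\|x_t\|r_t(\gamma_g)\big)^2\le E\big(\|x_t\varepsilon_t\|^2\one\{|u_t|\le|g|n^{-1/3}\}\big)\cdot nE\,\varepsilon_t^2r_t(\gamma_g)^2\to0 .
\]
Thus $nEe_{nt}^2$ tends to the variance of $b_0'U+\sum_ib_iB(g_i)$, with $U$ and $B$ independent. Moreover, $\var(\sum_te_{nt}^2)\le CnEe_{nt}^4\to0$ by R1, and $E\max_te_{nt}^2\le(nEe_{nt}^4)^{1/2}\to0$. The claim follows from R2 and the Cram\'er--Wold device.

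By R1 again, $\var A_n(g)=O(n^{-2/3})$. Together with \eqref{drift} and the equicontinuity in Lemma \ref{L:loc}(b), this shows that $(U_n,A_n,B_n)$ converges weakly to $(U,f_0|\cdot|^3/3,B)$, uniformly on compact sets. By \eqref{key}, in the same sense,
\begin{equation}
\mathbb{G}_n(h,g)\Longrightarrow h'Mh-2h'U+L(g). \label{weak}
\end{equation}

The part in $h$ is minimized only at $M^{-1}U$. The process $L$ is continuous and tends to infinity with $|g|$, because $W(v)/v\to0$ as $|v|\to\infty$. Its minimizer is unique, by R4 if $\sigma_0>0$ and trivially if $\sigma_0=0$.

Finally, redefine $\mathbb{G}_n$ as zero outside the rescaled copy of $\Lambda\times N$. This leaves \eqref{weak} unchanged because $\theta_0$ is interior. By \eqref{min} and $\mathbb{G}_n(0,0)=0$, the point $(\widehat h,\widehat g)$ minimizes $\mathbb{G}_n$ over $\mathbb{R}^{2k+1}$ with probability tending to one. It is $O_p(1)$ by Proposition \ref{P:rate}, so R3 completes the proof.\hfill$\blacksquare$

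\subsection{\textbf{Proof of Proposition \ref{P:qlr}}}

The denominator converges to $\sigma^2$ by the consistency step. The numerator is $\mathbb{G}_n(\widetilde h,0)-\mathbb{G}_n(\widehat h,\widehat g)$, where $\widetilde h$ minimizes $\mathbb{G}_n(\cdot,0)$ over the rescaled copy of $\Lambda$, and $\widetilde h=O_p(1)$ by \eqref{key}. So, with probability close to one for large $s$ and $n$, the numerator equals
\[
\inf_{\|h\|\le s}\mathbb{G}_n(h,0)-\inf_{\|h\|,|g|\le s}\mathbb{G}_n(h,g).
\]
By \eqref{weak} this converges in distribution to $-\min_{|g|\le s}L(g)$. Letting $s\to\infty$, the numerator converges to $-\min L$, which is zero if $\sigma_0=0$. If $\sigma_0>0$, substitute $g^3=3\sigma_0^2v/(d^2f_0)$. By Brownian scaling and symmetry, $-L$ then has the law of $\sigma_0^2(2W(v)-|v|)$.\hfill$\blacksquare$

\subsection{\textbf{Proof of Proposition \ref{P:xi}}}

Put $z_t=u_t/a$. By Proposition \ref{P:rate} and $na^3\to\infty$, we have $\widehat\theta-\theta_0=o_p(a)$. Hence, uniformly in $t$,
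\[
\frac{\widehat\delta'x_t}{a}=dz_t+o_p(1)\|x_t\|,\qquad \widehat\varepsilon_t=\varepsilon_t+o_p(1)\|x_t\|,\qquad K\Big(\frac{q_t-\widehat\gamma}{a}\Big)=K(z_t)+\frac{o_p(1)}{(1+z_t^2)^2}.
\]
The second relation uses \eqref{res}, $r_t(\widehat\gamma)\le|\widehat\gamma-\gamma_0|$ and $\|x_t\|\ge1$. The third holds because $(1+z^2)^2K(z)$ is bounded and uniformly continuous. Multiplying out, with $w_t=\|x_t\varepsilon_t\|^2+\|x_t\|^4$,
\[
\frac1{na^3}\sum_t(\widehat\delta'x_t)^2\widehat\varepsilon_t^{\,2}K\Big(\frac{q_t-\widehat\gamma}{a}\Big)=\frac{d^2}{na}\sum_tz_t^2K(z_t)\varepsilon_t^2+\frac{o_p(1)}{na}\sum_t\frac{w_t}{1+z_t^2}.
\]
Splitting the expectation at $|u_t|=\eta$ gives $a^{-1}E\{w_t/(1+z_t^2)\}\le C+a\eta^{-2}Ew_t$, so the last term is $o_p(1)$. By the same split and dominated convergence, the mean of the first term on the right tends to $d^2\kappa_2\sigma_0^2f_0$. Its variance is $O(1/(na^2))$ by R1. The same argument with $\varepsilon_t$ and $\widehat\varepsilon_t$ replaced by $1$ shows that the sum in the denominator of $\widehat\xi$, divided by $na^3$, tends to $d^2\kappa_2f_0\ne0$. Since $\mathbb{S}_n(\widehat\theta)\overset{p}{\to}\sigma^2$, the result follows.\hfill$\blacksquare$

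\section{\textbf{AUXILIARY LEMMAS}\label{app:B}}

Besides the ergodic theorem, we quote four general results.

\begin{description}
\item[R1] (Moments of a sum.) Under the mixing condition of Assumption Z, let $w_t$ be a real function of $(x_t,\varepsilon_t)$ and $S=\sum_t(w_t-Ew_t)$. Then, with $C$ depending only on $\{\rho_m\}$,
\[
ES^2\le CnEw_t^2,\qquad ES^4\le C\{(nEw_t^2)^2+nEw_t^4\}.
\]
The first bound is immediate from $\sum\rho_m<\infty$. For the second see Peligrad (1982, Lemma 3.6) or Shao (1995, Theorem 1.1).

\item[R2] (Hall and Heyde, 1980, Theorem 3.2.) If $e_{nt}$ are martingale differences with respect to $\{\mathcal{F}_t\}$, $E\max_te_{nt}^2\to0$, and $\sum_te_{nt}^2$ converges in probability to a constant $v$, then $\sum_te_{nt}\overset{d}{\to}\mathcal{N}(0,v)$.

\item[R3] (van der Vaart and Wellner, 1996, Theorem 3.2.2.) Let processes $\mathbb{G}_n$ on a Euclidean space converge weakly, in the uniform norm on each compact set, to a continuous process with an almost surely unique minimizer. Then any $O_p(1)$ sequence that minimizes $\mathbb{G}_n$ up to $o_p(1)$ converges in distribution to that minimizer.

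\item[R4] (Kim and Pollard, 1990, Lemma 2.6.) Let $L$ be a continuous Gaussian process on $\mathbb{R}$ with $\var(L(g)-L(g'))>0$ for $g\ne g'$. Then almost surely $L$ does not attain its infimum at two points.
\end{description}

All the uniform bounds in Lemma \ref{L:loc} come from the next inequality. The function defining $w_t$ may depend on $n$.

\begin{lemma}\label{L:max}
Under Assumption Z, let $w_t$ be a real function of $(x_t,\varepsilon_t)$, put $v_2=nEw_t^2$ and $v_4=nEw_t^4<\infty$, and let
\[
J(\gamma)=\sum_t\big(w_t\one\{q_t\le\gamma\}-Ew_t\one\{q_t\le\gamma\}\big).
\]
Then for $n\ge2$, with $C$ depending only on $\{\rho_m\}$,
\[
E\sup_{\gamma\in\mathbb{R}}J(\gamma)^4\le C\big(v_2^2+v_4\log^4n\big).
\]
\end{lemma}

\begin{proof}
Treating $w_t^+$ and $w_t^-$ separately, we may assume $w_t\ge0$. Let $p=\lceil\log_2n\rceil$. The measure $\mu(I)=nEw_t^2\one\{q_t\in I\}$ has no atoms, because $q_t$ has a density. Bisect the line $p$ times with respect to $\mu$, so that level $j$ consists of $2^j$ intervals of mass $2^{-j}v_2$. Writing $J(I)$ for the increment of $J$ over $I$, R1 gives
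\[
E\max_{I\text{ at level }j}J(I)^4\le C\sum_{I\text{ at level }j}\big(\mu(I)^2+nEw_t^4\one\{q_t\in I\}\big)=C\big(2^{-j}v_2^2+v_4\big).
\]
If $\gamma$ is an endpoint at level $p$, then $(-\infty,\gamma]$ is a disjoint union of at most one interval from each level. By Minkowski's inequality, the maximum of $|J|$ over these endpoints has $L^4$ norm at most
\[
C\sum_{j=0}^p\big(2^{-j/4}v_2^{1/2}+v_4^{1/4}\big)\le C\big(v_2^{1/2}+v_4^{1/4}\log n\big).
\]
Both $\sum_tw_t\one\{q_t\le\gamma\}$ and its mean are nondecreasing in $\gamma$. So on an interval $I$ at level $p$, $|J|$ exceeds the larger of its two endpoint values by at most
\[
nEw_t\one\{q_t\in I\}\le\big(n\mu(I)\big)^{1/2}\le v_2^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:loc}
Under Assumptions Z and Q, let $Y_n$ denote either $B_n$ or $A_n-EA_n$. Then:

\textbf{(a)} $\sup_{g\in N_n}|Y_n(g)|/(1+g^2)=O_p(1)$;

\textbf{(b)} $Y_n$ is asymptotically equicontinuous in probability on each interval $[-s,s]$;

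\textbf{(c)} $\sup_{|\gamma-\gamma_0|\le\eta_n}\|U_n(\gamma)-U_n\|=o_p(1)$ whenever $\eta_n\to0$.
\end{lemma}

\begin{proof}
Let $s\ge1$ and let $T\subset[-s,s]\cap N_n$ be an interval of length $\ell$. The increments of $Y_n$ within $T$ are increments of the process $J$ of Lemma \ref{L:max}, with
\[
w_t=u_t\varepsilon_t\one\{n^{1/3}u_t\in T\}\qquad\text{or}\qquad w_t=u_t|u_t|\one\{n^{1/3}u_t\in T\},
\]
respectively. On the event in the indicator, $|u_t|\le\min(sn^{-1/3},\eta)$ and $E(\varepsilon_t^4\mid q_t)\le C$, and this event has probability at most $C\ell n^{-1/3}$. So in both cases $v_2\le Cs^2\ell$ and $v_4\le Cs^4\ell n^{-2/3}$, and
\begin{equation}
E\sup_{g,g'\in T}|Y_n(g)-Y_n(g')|^4\le Cs^4\big(\ell^2+\ell\,n^{-2/3}\log^4n\big). \label{osc}
\end{equation}

For (a), take $T=[-2^j,2^j]\cap N_n$. As $Y_n(0)=0$, \eqref{osc} gives $E\sup_TY_n^4\le C2^{6j}$. Therefore
\[
E\sup_{g\in N_n}\frac{Y_n(g)^4}{(1+g^2)^4}\le C\sum_{j\ge0}2^{6j}2^{-8j}<\infty .
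\]

For (b), divide $[-s,s]$ into $m$ equal intervals and sum \eqref{osc} over them. The largest of the $m$ oscillations has fourth moment at most $Cs^6/m+o(1)$. Now let $n\to\infty$ and then $m\to\infty$.

For (c), each nonzero coordinate of $U_n-U_n(\gamma)$ has the form $J(\gamma)-J(\gamma_0)$ with $w_t=n^{-1/2}x_{t,i}\,\varepsilon_t\one\{|u_t|\le\eta_n\}$, where $x_{t,i}$ is a coordinate of $x_t$. Here $v_2\to0$ by dominated convergence and $v_4\le C/n$, so Lemma \ref{L:max} gives the result.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{} Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley.

\bibitem{} Chan, K. S. (1993). Consistency and limiting distribution of the least squares estimator of a threshold autoregressive model. \emph{Annals of Statistics} 21, 520--533.

\bibitem{} Chan, K. S. and R. S. Tsay (1998). Limiting properties of the least squares estimator of a continuous threshold autoregressive model. \emph{Biometrika} 85, 413--426.

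\bibitem{} Feder, P. I. (1975). On asymptotic distribution theory in segmented regression problems: identified case. \emph{Annals of Statistics} 3, 49--83.

\bibitem{} Hall, P. and C. C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem{} Hansen, B. E. (2000). Sample splitting and threshold estimation. \emph{Econometrica} 68, 575--603.

\bibitem{} Hansen, B. E. (2017). Regression kink with an unknown threshold. \emph{Journal of Business and Economic Statistics} 35, 228--240.

\bibitem{} Hidalgo, J., H. Lee, J. Lee and M. H. Seo (2023). Minimax risk in estimating kink threshold and testing continuity. \emph{Advances in Econometrics} 45A, 233--259.

\bibitem{} Hidalgo, J., J. Lee and M. H. Seo (2019). Robust inference for threshold regression models. \emph{Journal of Econometrics} 210, 291--309. arXiv:1702.00836.

\bibitem{} Kim, J. and D. Pollard (1990). Cube root asymptotics. \emph{Annals of Statistics} 18, 191--219.

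\bibitem{} Peligrad, M. (1982). Invariance principles for mixing sequences of random variables. \emph{Annals of Probability} 10, 968--981.

\bibitem{} Radchenko, P. (2008). Mixed-rates asymptotics. \emph{Annals of Statistics} 36, 287--309.

\bibitem{} Seo, M. H. and T. Otsu (2018). Local M-estimation with discontinuous criterion for dependent and limited observations. \emph{Annals of Statistics} 46, 344--369.

\bibitem{} Serfling, R. J. (1970). Moment inequalities for the maximum cumulative sum. \emph{Annals of Mathematical Statistics} 41, 1227--1234.

\bibitem{} Shao, Q.-M. (1995). Maximal inequalities for partial sums of $\rho$-mixing sequences. \emph{Annals of Probability} 23, 948--965.

\bibitem{} van der Vaart, A. W. and J. A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem{} Yu, P. (2019). Asymptotics for threshold regression under misspecification. Working paper, University of Hong Kong.

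\end{thebibliography}

\end{document}
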